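\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}\newcommand{\G}{\mathbb G}\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}\newcommand{\Fin}{\mathrm{Fin}}\newcommand{\gl}{\mathrm{gl}}
\newcommand{\KU}{\mathbf{KU}}\newcommand{\RU}{\mathbf{RU}}\newcommand{\A}{\mathbf A}
\newcommand{\Mod}{\mathrm{Mod}}\newcommand{\UCom}{\mathrm{UCom}}\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\map}{\mathrm{map}}\newcommand{\tr}{\mathrm{tr}}\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Ext}{\mathrm{Ext}}\newcommand{\Sq}{\mathrm{Sq}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}\newtheorem{cor}[equation]{Corollary}
\newtheorem*{theorema}{Theorem A}\newtheorem*{theoremb}{Theorem B}\newtheorem*{theoremc}{Theorem C}
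\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}\newtheorem{example}[equation]{Example}
\newtheorem{construction}[equation]{Construction}

\begin{document}
\title{Realising $\lambda$-rings by ultra-commutative ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an obstruction theory for realising algebras by globally flat ultra-commutative ring spectra. Over a class of base rings containing global $K$-theory, the left induced ultra-commutative algebras are monadic over nonequivariant modules, and their free objects can be computed. Over $\KU$ the free object on one generator realises the free $\lambda$-ring, with no completion, and the obstruction groups are Andr\'e--Quillen cohomology groups of $\lambda$-rings. We realise the arithmetic jet spaces of all smooth $\Z$-algebras, classify the local complete intersections for the family of $p$-groups, and identify animated commutative rings with certain ultra-commutative ring spectra. We also construct a $\lambda$-ring of finite rank which has no realisation, and from it a $\G_\infty$-Moore spectrum which is not ultra-commutative.
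\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}
Ultra-commutative ring spectra \cite{S} carry power operations at every compact Lie group, and this makes them hard to construct. This article concerns the following problem.

\begin{center}\emph{Given an ultra-commutative ring spectrum $R$, which $\pi^e_*R$-algebras are realised by globally flat ultra-commutative $R$-algebras?}\end{center}

Following Davies \cite{D}, an $R$-module $M$ is \emph{globally flat} if $\pi^G_*R\otimes_{\pi^e_*R}\pi^e_*M\to\pi^G_*M$ is bijective for all $G$. This prescribes the equivariant homotopy groups of a solution in advance. For weaker multiplications there is the following global form of a theorem of Baker--Richter.

\begin{theorem}[Davies \cite{D}]
A commutative $\pi^e_*R$-algebra which is projective as a module is realised by a globally flat homotopy commutative $R$-algebra. If it is also \'etale, this realisation has an $\E_\infty$-structure.
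\end{theorem}

In \cite[Section 7]{D}, Davies explains what prevents him from reaching ultra-commutativity: there is no counterpart of the obstruction theories of Goerss--Hopkins \cite{GH} and Robinson. The difficulty is already visible for $K$-theory.

\begin{example}
Let $\KU$ be periodic global complex $K$-theory. Goerss--Hopkins theory resolves an algebra by free algebras, and needs their homotopy groups to be free objects of an algebraic category. The free ultra-commutative $\KU$-algebra on one generator has nonequivariant homotopy $\bigoplus_m K_*(B\Sigma_m)$, which contains divisible torsion in odd degrees. The classical remedy is to complete at a prime, which yields the free $\theta$-algebra \cite[Chapter IX]{BMMS}. This discards the rational information and the interaction between primes.
\end{example}

We show that no completion is needed, because the globally flat algebras have free objects of their own. Write $R^G$ for the $G$-fixed point spectrum of $R$. We call $R$ \emph{admissible} if $R^G$ is a dualisable $R^e$-module for all finite $G$, and $R$ satisfies K\"unneth formulas for products and wreath products; see Definition~\ref{admissible}. Examples are $\KU$, the Eilenberg--Mac~Lane spectra $H\underline\Z$ and $H\RU$, and Borel Lubin--Tate theories. In general we work with \emph{left induced} modules, which over $\KU$ are exactly the globally flat ones. The following combines Theorem~\ref{main} and Proposition~\ref{lie}.

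\begin{theorema}
Let $R$ be admissible. The $\infty$-category of left induced ultra-commutative $R$-algebras is monadic over nonequivariant $R^e$-modules. The monad $T$ preserves sifted colimits, and
\[T(R^e)\simeq\bigoplus_{m\geq0}(R^{\Sigma_m})^\vee .\]
This $\infty$-category is the same for finite groups as for all compact Lie groups.
\end{theorema}

For $R=\KU$ the right-hand side realises the ring $\Lambda$ of symmetric functions. Let $\beta$ be the Bott class, and let $D^s(B;-)$ denote Andr\'e--Quillen cohomology in the category of $\lambda$-rings. Put $B(t)=B\otimes\widetilde K^0(S^{2t})$. Proposition~\ref{theory} and Theorem~\ref{obstruction} give the obstruction theory.

\begin{theoremb}
For every globally flat ultra-commutative $\KU$-algebra $S$, the ring $\pi^e_0S$ is a $\lambda$-ring, and $\pi^e_*T(\KU^e)=\Lambda[\beta^{\pm1}]$ with $\Lambda$ the free $\lambda$-ring on one generator. A $\lambda$-ring $B$ is realised by such an $S$, with $\pi_*^eS\cong B[\beta^{\pm1}]$, if and only if successively defined obstructions in
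\[D^{2t+2}(B;B(t)),\qquad t\geq1,\]
can be made to vanish. The obstructions to uniqueness lie in $D^{2t+1}(B;B(t))$.
\end{theoremb}

There is a parallel statement for the family of finite $p$-groups, with $\KU_{(p)}$ and $\delta$-rings. We draw the following consequences.

\begin{theoremc}\leavevmode
\begin{enumerate}
\item For every smooth $\Z$-algebra $C$, the free $\lambda$-ring on $C$ has a realisation over $\KU$ for all compact Lie groups, unique up to equivalence; see Theorem~\ref{jets}.
\item For the family of finite $p$-groups, the realisations over $\KU_{(p)}$ of a local complete intersection $\Z_{(p)}$-algebra are classified by its $\delta$-structures. The homotopy category of realisations of smooth algebras is the category of smooth $\delta$-rings; see Theorem~\ref{delta}.
\item Animated commutative rings are equivalent to the connective ultra-commutative $H\underline\Z$-algebras $S$, for finite groups, whose inflation maps $S^e\to S^G$ are all equivalences; see Corollary~\ref{animated}.
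\item There is a $\lambda$-ring, free of finite rank over $\Z$, with no realisation over $\KU$. There is a $\G_\infty$-Moore spectrum whose homotopy multiplication refines to an $\E_\infty$-structure, but which does not come from an ultra-commutative ring spectrum; see Theorem~\ref{nonexample} and Corollary~\ref{moore}.
\end{enumerate}
\end{theoremc}

Part 4 shows that the two structures constructed in \cite{D}, $\E_\infty$ and $\G_\infty$, can both be present on a finite free algebra without being induced by an ultra-commutative one.

The closest earlier results are these. Stahlhauer \cite{St} classifies $\G_\infty$-structures on Moore spectra by power operations. Balderrama--Davies--Linskens \cite{BDL} give an algebraic model for rational ultra-commutative ring spectra and finite groups. At a single height, Goerss--Hopkins theory rests on McClure's calculation \cite{BMMS} and Rezk's monad \cite{R}; Theorem~B is an integral form of the height one case. The description of $\lambda$-operations by symmetric groups is Atiyah's \cite{At}, and our finiteness and K\"unneth conditions are modelled on Lurie's tempered cohomology \cite{Ell}. Derived symmetric powers are described in genuine equivariant terms in \cite{BCN}. The nonexample is a variant of Steenrod's problem on equivariant Moore spaces; see \cite{C}.

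The sphere and $\mathbf{MU}$ are not admissible, and we obtain no obstruction theory over them. We also leave open whether every smooth $\lambda$-ring over $\Z$ is realisable over $\KU$.

\subsection*{Outline}
In \S\ref{background} we recall the global homotopy theory we need. In \S\ref{modules} we construct a left adjoint to left induction and define admissibility, and in \S\ref{free} we prove Theorem~A. In \S\ref{operations} we identify the free algebras, and in \S\ref{obstructions} we deduce the obstruction theory. The positive results are in \S\ref{examples} and the negative ones in \S\ref{nonexamples}.

\subsection*{Conventions}
We use $\infty$-categories throughout, and write $\map$ for mapping spectra and $(-)^\vee$ for $R^e$-linear duals. The symbols $\A$ and $\RU$ denote the Burnside and complex representation ring global functors. All $\lambda$-rings are special. We write $\psi^k$ for the power sums in $\Lambda$, $m_\mu$ for the monomial symmetric functions, and $w_k$ for the polynomial generators of $\Lambda$ defined by $\psi^k=\sum_{d\mid k}d\,w_d^{k/d}$.

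\section{Background in global homotopy theory}\label{background}
Let $\mathrm{Sp}^\gl$ be the $\infty$-category of global spectra, and let $\UCom$ be that of ultra-commutative ring spectra \cite[Theorem 5.4.3]{S}. Fix $R\in\UCom$. The modules
\[X_G=R\otimes\Sigma^\infty_+B_\gl G\]
are compact generators of $\Mod_R$. They satisfy $\map(X_G,M)\simeq M^G$ and $X_G\otimes_RX_K\simeq X_{G\times K}$; see \cite[Section 4.4]{S} and \cite[Section 2]{D}.

\begin{theorem}[{Schwede \cite[Appendix B]{S26}}]\label{bimonadic}
The forgetful functor $\UCom\to\CAlg(\mathrm{Sp}^\gl)$ is monadic and comonadic. In particular it is conservative and preserves limits and colimits, and $\UCom$ is presentable.
\end{theorem}

\begin{construction}[Free algebras]\label{freeucom}
The forgetful functor $\UCom_R\to\Mod_R$ preserves limits and sifted colimits. Its left adjoint $\PP=\bigoplus_{m\geq0}\PP^m$ is modelled by the strict symmetric powers of cofibrant modules. Each $\PP^m$ preserves sifted colimits, and
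\[\PP^m(M\oplus N)\simeq\bigoplus_{i+j=m}\PP^iM\otimes_R\PP^jN,\qquad \PP^mX_G\simeq X_{\Sigma_m\wr G}.\]
Under the second equivalence, the power operation $P^m\colon\pi_0^G\to\pi_0^{\Sigma_m\wr G}$ takes the tautological class to the tautological class. Power operations are multiplicative, commute with restrictions, and satisfy the \emph{sum formula}
\[P^m(x+y)=\sum_{i+j=m}\tr_{(\Sigma_i\wr G)\times(\Sigma_j\wr G)}^{\Sigma_m\wr G}(P^ix\times P^jy);\]
see \cite[Sections 5.1 and 5.4]{S}.
\end{construction}

\begin{construction}[Global families]
Let $\F$ be a global family. The $\F$-equivalences are detected by geometric fixed points, which are symmetric monoidal and preserve colimits. So they are closed under tensor products, and under colimits in both $\Mod_R$ and $\UCom_R$. Write $\Mod_R^\F$ and $\UCom_R^\F$ for the localisations at the $\F$-equivalences.

These are equivalent to the subcategories generated under colimits by the objects $\Sigma^kX_G$ and $\PP(\Sigma^kX_G)$ respectively, for $G\in\F$ and $k\in\Z$. Hence they are presentable, and each localisation functor preserves limits and colimits and has a fully faithful left adjoint $\ell$. It follows that $\UCom_R^\F\to\CAlg(\Mod_R^\F)$ is conservative and preserves colimits. The free algebra on $M\in\Mod_R^\F$ is the image of $\PP(\ell M)$. We again denote it by $\PP M=\bigoplus\PP^mM$; the formulas above remain valid for $G\in\F$.
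\end{construction}

\begin{construction}[Left induction]
The functor $(-)^e\colon\Mod_R^\F\to\Mod_{R^e}$ has a fully faithful symmetric monoidal left adjoint $L$, with $(LM)^G\simeq R^G\otimes_{R^e}M$. A module or algebra is \emph{left induced} if its underlying module is in the image of $L$. If every $\pi^G_*R$ is free over $\pi^e_*R$, then the counit $LM^e\to M$ induces the map which defines global flatness, so left induced and globally flat are the same condition. This applies to $\KU$, as $\pi_*^G\KU=\RU(G)[\beta^{\pm1}]$; see \cite[Section 6.4]{S}.
\end{construction}

\section{Left induced modules over admissible ring spectra}\label{modules}
Let $\F$ be a global family of finite groups closed under products. Consider the following conditions, for all $G,K\in\F$.
\begin{itemize}
\item[(a)] The $R^e$-module $R^G$ is dualisable.
\item[(b)] The external product $R^G\otimes_{R^e}R^K\to R^{G\times K}$ is an equivalence.
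\end{itemize}

\begin{lemma}\label{reflect}
Assume (a) and (b). Then $L$ has a symmetric monoidal left adjoint $J\colon\Mod_R^\F\to\Mod_{R^e}$, and $JX_G\simeq(R^G)^\vee$. Let $C_G$ be the cofibre of the unit $\eta_G\colon X_G\to LJX_G$.
\begin{enumerate}
\item A module $N$ is left induced if and only if $\map(C_G,N)=0$ for all $G\in\F$.
\item A map between compact modules is inverted by $J$ if and only if it is inverted by $\map(-,R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (a) and the formula for $(LM)^G$, the functor $L$ preserves limits, so $J$ exists. The same formula identifies $JX_G$. As the left adjoint of a symmetric monoidal functor, $J$ is oplax symmetric monoidal, and $JR\simeq R^e$. The structure map $J(X_G\otimes_RX_K)\to JX_G\otimes_{R^e}JX_K$ is dual to the map in (b). Both sides preserve colimits in each variable, so $J$ is symmetric monoidal.

The map $\eta_G^*\colon\map(LJX_G,N)\to N^G$ is natural in $N$. Its source depends only on $N^e$, and it is an equivalence when $N$ is left induced. Hence it is identified with the counit $LN^e\to N$ on $G$-fixed points, which proves part 1. For part 2, $J$ sends compact modules to dualisable ones, and $(JX)^\vee\simeq\map(X,R)$.
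\end{proof}

\begin{mydef}\label{admissible}
We call $R$ \emph{$\F$-admissible} if it satisfies (a), (b) and the following.
\begin{itemize}
\item[(c)] The map $\PP^m(\eta_G)$ is inverted by $J$ for all $G\in\F$ and $m\geq0$.
\end{itemize}
We say \emph{admissible} when $\F=\Fin$ is the family of all finite groups.
\end{mydef}

Condition (c) is a K\"unneth formula for wreath products, as the next statement shows.

\begin{prop}\label{criterion}
Suppose that (b) holds for $\F=\Fin$, and that for each finite $G$ the $\pi_*^eR$-module $\pi_*^GR$ has a finite basis $x_1,\ldots,x_r\in\pi_0^GR$ such that for all $m$ the map
\begin{equation}\label{wreath}
\bigoplus_{m_1+\cdots+m_r=m}\pi_*^{\Sigma_{m_1}\times\cdots\times\Sigma_{m_r}}R\longrightarrow\pi_*^{\Sigma_m\wr G}R,\quad
a\mapsto\tr\bigl(q^*a\cdot(P^{m_1}x_1\times\cdots\times P^{m_r}x_r)\bigr)
\end{equation}
is bijective. Here the transfer is from $\prod_i\Sigma_{m_i}\wr G$, and $q$ is its projection to $\prod_i\Sigma_{m_i}$. Then $R$ is admissible.
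\end{prop}

\begin{proof}
The basis identifies $\eta_G$ with the map $X_G\to R^{\oplus r}$ classifying $\sum x_ie_i$, where the $e_i$ are the standard generators. So $\PP^m(\eta_G)$ is the map
\[X_{\Sigma_m\wr G}\longrightarrow\bigoplus_{m_1+\cdots+m_r=m}X_{\Sigma_{m_1}\times\cdots\times\Sigma_{m_r}}\]
classifying $P^m(\sum x_ie_i)$. By multiplicativity and the sum formula, this class is
\[\sum\tr\bigl(q^*(P^{m_1}e_1\times\cdots\times P^{m_r}e_r)\cdot(P^{m_1}x_1\times\cdots\times P^{m_r}x_r)\bigr).\]
The classes $P^{m_1}e_1\times\cdots\times P^{m_r}e_r$ are the tautological classes of the summands. Hence $\map(\PP^m(\eta_G),R)$ induces (\ref{wreath}) on homotopy groups, and Lemma~\ref{reflect} applies.
\end{proof}

\begin{example}[$K$-theory and Eilenberg--Mac~Lane spectra]\label{kuadmissible}
The power operations on $\underline\pi_0\KU\cong\RU$ are the external tensor powers \cite[Section 6.4]{S}. Take the $x_i$ to be the irreducible representations of $G$. The irreducible representations of $\Sigma_m\wr G$ are precisely the images under (\ref{wreath}) of the irreducible representations of the groups $\prod\Sigma_{m_i}$, each occurring once \cite[Section 4.3]{JK}. Also $\RU(G\times K)=\RU(G)\otimes\RU(K)$. Thus $\KU$ is admissible.

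The Eilenberg--Mac~Lane spectrum of a global power functor is ultra-commutative \cite[Theorem 5.4.14]{S}. The argument above shows that $H\RU$ is admissible. So is $H\underline\Z$, where $r=1$ and (\ref{wreath}) is an inflation map.
\end{example}

\begin{example}[The family of $p$-groups]\label{pgroups}
Let $\F$ be the family of finite $p$-groups and $R=\KU_{(p)}$. This localisation is ultra-commutative, because the marks of $P^m(n)\in\A(\Sigma_m)$ are powers of $n$; see \cite[Section 1]{S26}. Conditions (a) and (b) hold as before.

For a finite group $\Gamma$, let $\epsilon_\Gamma\in\A(\Gamma)_{(p)}$ be Dress's idempotent, whose marks are $1$ at the $p$-subgroups and $0$ elsewhere. It splits $E\F_+$ off the $p$-local $\Gamma$-sphere. In $\Mod_R^\F$ we therefore have
\[\map(X_\Gamma,N)\simeq F(E\F_+,N)^\Gamma\simeq\epsilon_\Gamma N^\Gamma ,\]
so $X_\Gamma$ is compact and $JX_\Gamma\simeq(\epsilon_\Gamma R^\Gamma)^\vee$. If $G$ is a $p$-group, then $\epsilon_{\Sigma_m\wr G}$ is inflated from $\epsilon_{\Sigma_m}$. The map (\ref{wreath}) is $\A(\Sigma_m)$-linear by Frobenius reciprocity, so it remains bijective after multiplying by $\epsilon_{\Sigma_m}$. Hence $R$ is $\F$-admissible.
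\end{example}

\section{Realising free algebras with ultra-commutative ring spectra}\label{free}
Write $\UCom_R^{\F,L}\subseteq\UCom_R^\F$ for the full subcategory of left induced algebras.

\begin{theorem}\label{main}
Let $R$ be $\F$-admissible.
\begin{enumerate}
\item The inclusion $\UCom_R^{\F,L}\subseteq\UCom_R^\F$ has a left adjoint, whose unit is $S\to LJS$ on underlying modules.
\item The functor $(-)^e\colon\UCom_R^{\F,L}\to\Mod_{R^e}$ is monadic. The monad is
\[T(M)=\bigoplus_{m\geq0}J\PP^m(LM).\]
It preserves sifted colimits, and $T(M\oplus N)\simeq T(M)\otimes_{R^e}T(N)$.
\end{enumerate}
In particular $T(R^e)=\bigoplus_mJX_{\Sigma_m}$, which is $\bigoplus_m(R^{\Sigma_m})^\vee$ when $\F=\Fin$.
\end{theorem}

We use $T(M)$ both for the free algebra and for its nonequivariant spectrum. The proof needs one lemma.

\begin{lemma}\label{acyclic}
Let $R$ be $\F$-admissible. Then $J\PP^m(\Sigma^kC_G)=0$ for all $G\in\F$, $k\in\Z$ and $m\geq1$.
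\end{lemma}

\begin{proof}
As $J$ is symmetric monoidal and preserves colimits, it induces a colimit preserving functor $\UCom_R^\F\to\CAlg(\Mod_{R^e})$. Thus $J\PP$ takes colimits of modules to colimits of $\E_\infty$-algebras. It inverts $\eta_G$ by (c). So it inverts the cobase change $0\to C_G$, and all suspensions of this map. This proves the lemma for $k\geq0$.

It remains to show that if $J\PP^m(\Sigma C)=0$ for all $m\geq1$, then the same holds for $C$. Suppose inductively that $J\PP^jC=0$ for $0<j<m$. For a finite pointed set $Y$ with $n$ non-base points, $C\otimes Y=C^{\oplus n}$. In the decomposition of $J\PP^m(C^{\oplus n})$ given by Construction~\ref{freeucom}, every mixed term has a factor $J\PP^jC$ with $0<j<m$. Hence the natural map
\[(J\PP^mC)\otimes Y\longrightarrow J\PP^m(C\otimes Y)\]
is an equivalence. Evaluate on the simplicial circle and take the geometric realisation. Since $J\PP^m$ preserves sifted colimits, we obtain $\Sigma J\PP^mC\simeq J\PP^m(\Sigma C)=0$.
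\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Localise the presentable $\infty$-category $\UCom_R^\F$ at the set of augmentations $\PP(\Sigma^kC_G)\to R$, for $G\in\F$ and $k\in\Z$. An algebra $S$ is local if and only if $\map(C_G,S)=0$ for all $G\in\F$. By Lemma~\ref{reflect}, the local objects are the left induced algebras. This gives the left adjoint.

Its unit $S\to S'$ lies in the strongly saturated class generated by these augmentations \cite[Proposition 5.5.4.15]{HTT}. The colimit preserving functor $J\colon\UCom_R^\F\to\CAlg(\Mod_{R^e})$ inverts the generators by Lemma~\ref{acyclic}, so it inverts $S\to S'$. As $S'$ is left induced, $S'\simeq LJS'\simeq LJS$. This proves part 1.

The left induced modules are closed under limits, colimits and tensor products, so $\UCom_R^{\F,L}$ is closed under limits and colimits in $\UCom_R^\F$. On it, $(-)^e$ is conservative and preserves sifted colimits. Its left adjoint is the composite of $L$, $\PP$ and the functor of part 1. Part 2 now follows from the Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{HA}, and the fact that coproducts of algebras are tensor products.
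\end{proof}

Passing to all compact Lie groups changes nothing.

\begin{prop}\label{lie}
For every $R\in\UCom$, restriction to finite groups is an equivalence from the left induced objects of $\UCom_R$ to $\UCom_R^{\Fin,L}$.
\end{prop}

\begin{proof}
Let $\mathcal D\subseteq\mathrm{Sp}^\gl$ be the localising subcategory generated by $\Sigma^\infty_+B_\gl G$ for finite $G$. It is closed under tensor products, and a $\Fin$-equivalence between its objects is a global equivalence. For finite $G$, the free ultra-commutative ring on $\Sigma^k\Sigma^\infty_+B_\gl G$ is a sum of global Thom spectra of virtual representations of the finite groups $\Sigma_m\wr G$, so it lies in $\mathcal D$. By Theorem~\ref{bimonadic}, the left adjoint $\ell\colon\UCom^\Fin\to\UCom$ therefore takes values in $\mathcal D$; compare \cite[Appendix C]{S26}.

The fully faithful left adjoint of $\UCom_R\to\UCom_R^\Fin$ sends $S$ to $R\otimes_{\ell R}\ell S$. Suppose $S$ is left induced. The counit from the left induced $\ell R$-module on $S^e$ to $\ell S$ is then a $\Fin$-equivalence in $\mathcal D$, hence a global equivalence. So $R\otimes_{\ell R}\ell S$ is left induced over $R$. The adjunction thus restricts to left induced algebras, where its right adjoint is conservative, and so it is an equivalence there.
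\end{proof}

\section{Power operations and $\lambda$-rings}\label{operations}
We begin with a supply of test objects. The suspension spectrum of the discrete commutative monoid $\N^r$ is ultra-commutative, and $\pi_0^G\Sigma^\infty_+\N^r=\A(G)\otimes\Z[z]$, where $\Z[z]=\Z[z_1,\ldots,z_r]$. Give $\Z[z]$ the $\lambda$-structure with $\psi^kz_i=z_i^k$. For a partition $\mu$ of $m$, let $\Sigma_\mu\leq\Sigma_m$ be the Young subgroup.

\begin{lemma}\label{test}
For all $b\in\Z[z]=\pi_0^e\Sigma^\infty_+\N^r$ we have
\begin{equation}\label{formula}
P^m(b)=\sum_{|\mu|=m}\tr_{\Sigma_\mu}^{\Sigma_m}(1)\otimes m_\mu(b).
\end{equation}
\end{lemma}

\begin{proof}
For a monomial $b$, both sides are $1\otimes b^m$. The right-hand side satisfies the sum formula, because $m_\mu(b+b')=\sum_{\alpha\cup\alpha'=\mu}m_\alpha(b)m_{\alpha'}(b')$. So, as $m$ varies, both sides are homomorphisms from $(\Z[z],+)$ to the group of sequences with constant term $1$ under the transfer product. They agree on generators.
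\end{proof}

\begin{prop}\label{theory}
Let $R$ be $\KU$ or $H\RU$, and $\F=\Fin$. For a set $I$, the homotopy of $T(\bigoplus_IR^e)$ is $\pi_*^eR\otimes\Lambda^{\otimes I}$. The functor $\pi_0^e$ is an equivalence from the homotopy category of these algebras to the category of free $\lambda$-rings. Consequently $\pi_0^eS$ is naturally a $\lambda$-ring for every left induced $S$.

The same holds for $\KU_{(p)}$ and finite $p$-groups, with $\delta$-rings over $\Z_{(p)}$ in place of $\lambda$-rings.
\end{prop}

\begin{proof}
For left induced $S$ we have $\pi_0^{\Sigma_m}S=\RU(\Sigma_m)\otimes\pi_0^eS$. Each $\alpha\in\mathrm{Hom}(\RU(\Sigma_m),\Z)$ thus defines a natural operation $x\mapsto(\alpha\otimes1)P^m(x)$. If $x$ is the generator of $T(R^e)$, then $P^m(x)$ is classified by the unit $X_{\Sigma_m}\to LJX_{\Sigma_m}$. By Theorem~\ref{main}, evaluation on $x$ is therefore an isomorphism
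\[\bigoplus_m\mathrm{Hom}(\RU(\Sigma_m),\Z)\xrightarrow{\ \cong\ }\pi_0T(R^e).\]
The permutation representations $\tr_{\Sigma_\mu}^{\Sigma_m}(1)$ form a basis of $\RU(\Sigma_m)$. Identify the left-hand side with $\Lambda$ by sending the dual basis to the $m_\mu$. Evaluation of characters at cycle type $(k_1,\ldots,k_s)$ then corresponds to $\psi^{k_1}\cdots\psi^{k_s}$. The tensor product formula of Theorem~\ref{main} gives the homotopy groups for general $I$.

A homotopy class of maps out of a free algebra is a tuple of elements of $\pi_0^e$. It remains to see that the operations given by $\Lambda^{\otimes k}$ compose as they do in $\lambda$-rings. By Lemma~\ref{test}, each $f\in\Lambda^{\otimes k}$ acts on $\pi_0^e(R\otimes\Sigma^\infty_+\N^r)=\Z[z]$ as the $\lambda$-ring operation $f$. An element of $\Lambda^{\otimes k}$ is determined by its action on these rings as $r$ varies. Hence the two composition laws agree.

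For $p$-groups, Example~\ref{pgroups} replaces $\RU(\Sigma_m)$ by $\epsilon_{\Sigma_m}\RU(\Sigma_m)_{(p)}$. The idempotent multiplies a character by the indicator function of the elements of $p$-power order. So $\pi_0T(R^e)$ consists of the functionals which depend only on the values at such elements, and equals
\[\Lambda_{(p)}\cap\Q[\psi^1,\psi^p,\psi^{p^2},\ldots]=\Z_{(p)}[w_1,w_p,w_{p^2},\ldots].\]
This is the free $\delta$-ring on one generator \cite{Jo}, and the same test objects identify the composition law.
\end{proof}

Over an Eilenberg--Mac~Lane spectrum, this already describes all connective algebras.

\begin{cor}\label{animated}
The connective objects of $\UCom_{H\underline\Z}^{\Fin,L}$ form the $\infty$-category of animated commutative rings. Those of $\UCom_{H\RU}^{\Fin,L}$ form the $\infty$-category of animated $\lambda$-rings.
\end{cor}

\begin{proof}
Over $H\underline\Z$, the summand of weight $m$ in $T(\Z)$ is $\Z$ in degree zero. It is generated by $x^m$, since restriction $\pi_0^{\Sigma_m}\to\pi_0^e$ is bijective and sends $P^m(x)$ to $x^m$. So the algebras $T(\Z^k)$ are discrete and span the category of finitely generated polynomial rings. Over $H\RU$ they span the finitely generated free $\lambda$-rings, by Proposition~\ref{theory}.

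In both cases $T$ preserves connective modules, because it preserves sifted colimits. The $T(\Z^k)$ are then compact projective generators of the connective algebras, and \cite[Proposition 5.5.8.22]{HTT} applies.
\end{proof}

As $(H\underline\Z)^G=H\Z$, an $H\underline\Z$-module is left induced exactly when its inflation maps are equivalences. This gives part 3 of Theorem~C.

\begin{example}[Lubin--Tate theory]
Let $E$ be a Lubin--Tate spectrum of height $n$ and $R$ its Borel global spectrum, so that $R^G=E^{BG}$. Conditions (a) and (b) follow from the $K(n)$-local dualisability of $BG$ \cite[Section 8]{HS}, which also shows that $\eta_G^e$ is a $K(n)$-equivalence. Hence so is its extended power $\PP^m(\eta_G)^e$, and $\PP^m(\eta_G)$ is inverted by $\map(-,R)\simeq\map_E((-)^e,E)$. The source and target of $\PP^m(\eta_G)$ are compact; for the target, filter the dualisable module $JX_G$ by cells. So $R$ is admissible by Lemma~\ref{reflect}. Here $\pi_0T(E)$ is the uncompleted sum of the completed $E$-homology groups of the $B\Sigma_m$, which is the value of Rezk's monad \cite{R} on $\pi_0E$.
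\end{example}

\section{Realising $\lambda$-rings with ultra-commutative $\KU$-algebras}\label{obstructions}
We use Goerss--Hopkins theory \cite{GH} in the general form given by Balderrama. Let $E$ be a ring spectrum and $T$ a monad on $\Mod_E$ which preserves sifted colimits. Let $\mathcal P$ be the homotopy category of free $T$-algebras on sums of shifts of $E$. A \emph{$\Pi$-algebra} is a functor $\mathcal P^{\mathrm{op}}\to\mathrm{Set}$ taking coproducts to products. Every $T$-algebra $S$ has one, $\pi_*S=[-,S]$.

Tensoring with the space $S^n$ preserves free algebras. For a $\Pi$-algebra $X$ and $n\geq1$, the projection $X(S^n\otimes-)\to X$ is a Beck module $X\langle n\rangle$, with underlying graded group $X_{*+n}$. Write $D^s$ for Quillen cohomology of $\Pi$-algebras.

\begin{theorem}[{\cite[Sections 3--5]{B}}]\label{machine}\leavevmode
\begin{enumerate}
\item There are successively defined obstructions in $D^{n+2}(X;X\langle n\rangle)$, for $n\geq1$, which can all be made to vanish if and only if $X\cong\pi_*S$ for a $T$-algebra $S$.
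\item The space of maps $S\to S'$ inducing a given map of $\Pi$-algebras is the limit of a tower starting with a point. A point of stage $n-1$ lifts to stage $n$ if and only if a class in $D^{n+1}(\pi_*S;\pi_*S'\langle n\rangle)$ vanishes. The fibre over it then has $k$th homotopy group $D^{n-k}(\pi_*S;\pi_*S'\langle n\rangle)$.
\end{enumerate}
\end{theorem}

A \emph{realisation} of a $\lambda$-ring $B$ is a globally flat ultra-commutative $\KU$-algebra $S$ with $\pi_1^eS=0$, together with an isomorphism of $\lambda$-rings $\pi_0^eS\cong B$. Then $\pi_*^GS\cong\RU(G)\otimes B[\beta^{\pm1}]$ for all compact Lie groups $G$. Let $B(t)$ be the Beck module given by the $\lambda$-ring $B\otimes K^0(S^{2t})$ over $B$. Realisations of $\delta$-rings over $\Z_{(p)}$ are defined in the same way, using $\KU_{(p)}$ and finite $p$-groups.

\begin{theorem}\label{obstruction}
Let $B$ be a $\lambda$-ring.
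\begin{enumerate}
\item There are successively defined obstructions in $D^{2t+2}(B;B(t))$, for $t\geq1$, which can all be made to vanish if and only if $B$ has a realisation.
\item Let $S$ and $S'$ realise $B$ and $B'$, and let $f\colon B\to B'$ be a map of $\lambda$-rings. The obstructions to realising $f$ by a map of ultra-commutative $\KU$-algebras lie in $D^{2t+1}(B;B'(t))$, for $t\geq1$. If $D^{2t}(B;B'(t))=0$ for all $t\geq1$, then any two such maps are homotopic.
\end{enumerate}
The same holds for $\delta$-rings over $\Z_{(p)}$, with Andr\'e--Quillen cohomology of $\delta$-rings.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} and Proposition~\ref{lie}, we may apply Theorem~\ref{machine} to $T$. Choose a free simplicial resolution $F_\bullet\to B$ of $\lambda$-rings. By Proposition~\ref{theory}, $F_\bullet[\beta^{\pm1}]$ is a simplicial free $\Pi$-algebra. Sifted colimits of $\Pi$-algebras are computed on underlying graded groups, so it resolves a $\Pi$-algebra $X$ with underlying graded group $B[\beta^{\pm1}]$. If $Y$ is any $\Pi$-algebra, maps $X\to Y$ are maps of $\lambda$-rings $B\to Y_0$. Hence realisations of $B$ are the same as realisations of $X$.

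Computing with this resolution, the cohomology of $X$ with coefficients in a Beck module is the cohomology of $B$ with coefficients in its degree zero part. For $X\langle n\rangle$ this part vanishes when $n$ is odd. When $n=2t$ it is $B(t)$. Indeed, for a free algebra $S$ the module in question is given by $\pi_0^e$ of $S^{S^{2t}}\simeq S\otimes_\KU\KU^{S^{2t}}$, and the general case follows by taking a reflexive coequaliser.

Both statements now follow from Theorem~\ref{machine}. For the last sentence of part 2, a tower with connected fibres is surjective on fundamental groups at each stage, so its limit is connected.
\end{proof}

A map realising an isomorphism is a global equivalence, by global flatness. Taking $f=\mathrm{id}$ therefore gives the uniqueness statement of Theorem~B.

\section{Examples}\label{examples}
For a commutative ring $C$, let $\Lambda\odot C$ be the free $\lambda$-ring on $C$. Its spectrum is the arithmetic jet space of $\mathrm{Spec}\,C$; see \cite{Bo}.

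\begin{theorem}[Arithmetic jet spaces]\label{jets}
Let $C$ be a smooth $\Z$-algebra. Then $\Lambda\odot C$ has a realisation $S_C$, unique up to equivalence. If $S'$ realises $B'$, then homotopy classes of maps $S_C\to S'$ correspond bijectively to ring homomorphisms $C\to B'$.
\end{theorem}

\begin{proof}
By Theorem~\ref{obstruction} it suffices to show that $D^s(\Lambda\odot C;M)=0$ for $s\geq2$ and all $M$. This condition passes to retracts, and $C$ is a retract of a standard smooth algebra \cite[Tag 07CH]{Stacks}. So assume $C=\Z[x_1,\ldots,x_n]/(f_1,\ldots,f_c)$, where $\Delta=\det(\partial f_i/\partial x_j)_{i,j\leq c}$ is a unit in $C$. Then
\begin{equation}\label{pushout}
\Lambda\odot C=\Lambda^{\otimes n}\otimes_{\Lambda^{\otimes c}}\Z=\Z[w_k(x_j)]/(w_k(f_i)).
\end{equation}
The element $w_k(f_i)$ is a polynomial in the $w_d(x_j)$ with $d\mid k$. Differentiating $\psi^k(f_i)=f_i(\psi^kx_1,\ldots,\psi^kx_n)$ and dividing by $k$ gives
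\[\partial w_k(f_i)/\partial w_k(x_j)=\psi^k(\partial f_i/\partial x_j).\]

Fix $N$, and keep only the generators and relations of (\ref{pushout}) with $k\mid N$. The Jacobian matrix with respect to the variables with $j\leq c$ is block triangular, with determinant $\prod_{k\mid N}\psi^k(\Delta)$. This is a unit in the quotient, as each $\psi^k$ defines a ring homomorphism to it from $C$. So the truncated presentation is standard smooth, and its relations form a Koszul-regular sequence. Taking the colimit over $N$, the tensor product in (\ref{pushout}) agrees with the derived one.

Thus (\ref{pushout}) is a homotopy pushout of free $\lambda$-rings. Its cohomology is computed by a two-term complex $M^n\to M^c$.
\end{proof}

For a single prime, the cohomological dimension is bounded in terms of the underlying ring. The following long exact sequence is familiar from $K(1)$-local obstruction theory.

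\begin{lemma}\label{dimension}
Let $B$ be a $\delta$-ring over $\Z_{(p)}$ whose cotangent complex $\mathbb L_{B/\Z_{(p)}}$ has projective dimension at most $d$. Then $D^s(B;M)=0$ for $s>d+1$ and all Beck modules $M$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the Frobenius of $B$, and let $F\to B$ be a map from a free $\delta$-ring. A ring derivation $\partial\colon F\to M$ gives a ring map $F\to B\oplus M$. Using the $\delta$-structure of either the source or the target, we obtain two ring maps $F\to W_2(B\oplus M)$. They agree modulo the square-zero ideal $V(M)\cong\varphi_*M$. Their difference is therefore a derivation $F\to\varphi_*M$, which vanishes exactly when $\partial$ is a $\delta$-derivation. It has the form
\[y\longmapsto\partial(\delta y)-\varepsilon_y(\partial y)\]
for additive maps $\varepsilon_y\colon M\to M$ determined by the Beck module.

The ring $F$ is polynomial on the elements $\delta^ix$, for $x$ a generator. Solving recursively for $\partial(\delta^{i+1}x)$, we see that every derivation into $\varphi_*M$ arises. So we have a natural exact sequence
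\[0\to\Der_\delta(F,M)\to\Der(F,M)\to\Der(F,\varphi_*M)\to0.\]
A free resolution of $B$ by $\delta$-rings is also a resolution by polynomial rings. Hence $D^s(B;M)$ sits in an exact sequence between $\Ext^{s-1}_B(\mathbb L_{B/\Z_{(p)}},\varphi_*M)$ and $\Ext^s_B(\mathbb L_{B/\Z_{(p)}},M)$.
\end{proof}

\begin{theorem}[Complete intersections]\label{delta}
Let $p$ be any prime and work with the family of finite $p$-groups.
\begin{enumerate}
\item Let $B$ be a local complete intersection over $\Z_{(p)}$. Every $\delta$-structure on $B$ has a realisation, unique up to equivalence. In particular, if $B$ is flat, then $B[\beta^{\pm1}]$ is realised by a globally flat ultra-commutative $\KU_{(p)}$-algebra if and only if $B$ has a lift of Frobenius.
\item The functor $\pi_0^e$ is an equivalence from the homotopy category of realisations of smooth $\Z_{(p)}$-algebras to the category of smooth $\delta$-rings over $\Z_{(p)}$.
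\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{dimension}, $D^s(B;-)$ vanishes for $s\geq3$ in the first case and for $s\geq2$ in the second. Apply Theorem~\ref{obstruction}. The necessity of a $\delta$-structure is part of Proposition~\ref{theory}.
\end{proof}

\section{A nonexample}\label{nonexamples}
We now show that the obstructions of Theorem~\ref{obstruction} need not vanish. In a realisation the Adams operations commute coherently, and we shall arrange that this contradicts the first $k$-invariant of $K$-theory.

For odd $n$, let $K=\Phi^{C_n}\KU$. Then $\pi_*K=O[\beta^{\pm1}]$ with $O=\Z[1/n,\zeta_n]$. Put $K'=\tau_{\leq2}\tau_{\geq0}K$. Call a diagram of connective $O$-modules \emph{liftable} if it is obtained by base change from a diagram of connective $K'$-modules.

\begin{lemma}\label{retract}
A retract of a liftable diagram is liftable.
\end{lemma}

\begin{proof}
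The map $K'\to O$ is a square-zero extension. That is, $K'$ is the pullback of a derivation $d$ and the trivial derivation $d_0$, both maps $O\to O\oplus\Sigma^3O$ \cite[Corollary 7.4.1.28]{HA}. Connective modules glue along this pullback \cite[Theorem 16.2.0.2]{SAG}. A lift of a diagram $M$ is thus an equivalence $d_0^*M\simeq d^*M$ which reduces to the identity of $M$. By adjunction, this is a section of the projection $d_{0*}d^*M\to M$. The projection is natural in $M$, so the existence of a section passes to retracts.
\end{proof}

\begin{lemma}\label{cube}
There are an integer $k$ and a functor $N$ from the cube $[1]^k$ to finitely generated free abelian groups, such that $O\otimes N$ is not liftable for any odd $n$.
\end{lemma}

\begin{proof}
Let $Y$ be a finite simplicial complex equivalent to the $10$-skeleton of a finite type model of $K(\Z,6)$, and let $u\in H^6(Y;\Z)$ be the fundamental class. The integral Bockstein of $\Sq^2u$ has order two in $H^9(Y;\Z)$. It remains nonzero in $H^9(Y;O)$, as $O$ is free over $\Z[1/n]$. Let $M$ be the local system of complexes on $Y$ given by the extension $\Sigma^5\Z\to M\to\Z$ classified by $u$.

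Suppose $O\otimes M$ has a lift $\widetilde M$. At each point $\widetilde M\simeq K'\oplus\Sigma^5K'$. So $\tau_{\leq2}\widetilde M$ and $\Sigma^{-5}\tau_{\geq3}\widetilde M$ are local systems of free $K'$-modules of rank one. They are trivial, because $Y$ is $5$-connected and $BGL_1K'$ is $3$-truncated. The extension class of $\widetilde M$ is then an element of $(K')^6(Y)$ which reduces to a unit multiple of $u$. Hence $u$ lifts to $(K')^6(Y)$.

The inflation map $\tau_{\leq2}\mathrm{ku}\to K'$ is the inclusion $\Z\subseteq O$ on $\pi_0$ and $\pi_2$, and the first $k$-invariant of $\mathrm{ku}$ is the integral Bockstein of $\Sq^2$. So the $k$-invariant of $K'$ is nonzero on $u$, a contradiction. Thus $O\otimes M$ is not liftable.

Let $I$ be the poset of simplices of $Y$. It is a convex subset of $[1]^v$, where $v$ is the number of vertices, and its nerve is equivalent to $Y$. Regard $M$ as a diagram on $I$. It is still not liftable, since base change along $K'\to O$ is conservative on connective modules, so that any lift is again a local system. As $I$ is a finite poset, $M$ is represented by a bounded complex $M_c\to\cdots\to M_0$ of functors from $I$ to finitely generated free abelian groups.

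Define $N$ on $[1]^v\times[1]^c$ by
\[N\bigl(\sigma,(1,\ldots,1,\underbrace{0,\ldots,0}_{i})\bigr)=M_i(\sigma)\qquad\text{for }\sigma\in I,\]
and by zero elsewhere. The maps are given by the functoriality of the $M_i$ and the differential. This is a functor, because $I$ is convex and the differential squares to zero. Restricting $N$ to $I\times[1]^c$ and taking total cofibres along $[1]^c$ recovers $M$. Both operations preserve liftability, so $O\otimes N$ is not liftable.
\end{proof}

\begin{theorem}\label{nonexample}
There is a $\lambda$-ring $B$, free of finite rank over $\Z$, which has no realisation.
\end{theorem}

\begin{proof}
Take $N$ as in Lemma~\ref{cube}, and let $B=\Z\oplus\bigoplus_{a\in[1]^k}N(a)$ be the trivial square-zero extension. Let $u_i$ act on $N(a)$ by the $i$th edge of the cube if $a_i=0$, and by zero if $a_i=1$. The $u_i$ commute. Choose distinct odd primes $p_1,\ldots,p_k$. On the square-zero ideal, put $\psi^{p_i}=p_iu_i$, and $\psi^p=0$ for all other primes $p$. These define commuting lifts of Frobenius on the torsion-free ring $B$, hence a $\lambda$-structure \cite{W}.

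Suppose $S$ realises $B$, and let $n=p_1\cdots p_k$. By \cite[Theorem A]{BDL}, geometric fixed points of ultra-commutative ring spectra form a functor to $\E_\infty$-rings on a category of spans of finite groups, with surjections acting by inflation and injections by norms. The subgroups of $C_n$ form a cube $[1]^k$. Restricting to it, we obtain a cube of $K$-modules
\[D(C)=K\otimes_{\Phi^C\KU}\Phi^CS.\]
Since $S$ is left induced, $\Phi^CS\simeq\Phi^C\KU\otimes_{\KU^e}S^e$ by inflation. So $D(C)$ is a free $K$-module with $\pi_0D(C)=O\otimes B$.

The edge $D(C)\to D(C\times C_{p_i})$ is $O$-linear on $\pi_0$. In the span category, inflation from $e$ to $C$ followed by the norm to $C\times C_{p_i}$ equals the norm from $e$ to $C_{p_i}$ followed by inflation. The latter norm sends $b\in B$ to the value of $P^{p_i}(b)\in\RU(\Sigma_{p_i})\otimes B$ at a $p_i$-cycle, which is $\psi^{p_i}(b)$. Hence the edge induces $1\otimes\psi^{p_i}$.

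The cube $K'\otimes_{\tau_{\geq0}K}\tau_{\geq0}D$ is therefore a lift of the cube with all vertices $O\otimes B$ and edges $1\otimes\psi^{p_i}$. As $u_i$ is homogeneous for the grading by $[1]^k$, the latter cube has a retract with vertices $O\otimes N(a)$ and edges $p_iu_i$. The $p_i$ are units in $O$, so this retract is isomorphic to $O\otimes N$. Lemma~\ref{retract} now contradicts Lemma~\ref{cube}.
\end{proof}

Stahlhauer \cite{St} proves that $\underline\pi_0$ is an equivalence from the homotopy category of $\G_\infty$-Moore spectra for countable torsion-free rings to the category of global power functors of the form $\A\otimes B$, with $B$ countable and torsion-free. Not all of these can be rigidified.

\begin{cor}\label{moore}
There is a $\G_\infty$-ring spectrum, whose underlying global spectrum is a finite sum of copies of the sphere and whose homotopy multiplication refines to an $\E_\infty$-structure, which does not come from an ultra-commutative ring spectrum.
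\end{cor}

\begin{proof}
For any $\lambda$-ring $B$, define power operations on $\A\otimes B$ as follows. On $B$, use (\ref{formula}). Write a general element of $\A(G)\otimes B$ as $\sum a_i\otimes b_i$, with the $a_i$ in a basis of $\A(G)$, and use multiplicativity and the sum formula. The coordinates of the result are universal $\lambda$-ring operations in the $b_i$. Each axiom of a global power functor is thus a list of identities between such operations. By Lemma~\ref{test} these identities hold in the rings $\Z[z]$, and so they hold in every $\lambda$-ring.

Take $B$ as in Theorem~\ref{nonexample}, and let $S$ be the $\G_\infty$-Moore spectrum of $\A\otimes B$. A homotopy multiplication on a sum of copies of the sphere is determined by $\pi_0^e$. So that of $S$ comes from a trivial square-zero extension of the sphere, which is $\E_\infty$. If $S$ came from an ultra-commutative ring spectrum, then $\KU\otimes S$ would be globally flat with power operations given by (\ref{formula}). It would therefore realise $B$, which is impossible.
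\end{proof}

\end{document}
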